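\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{corollary}[theorem]{\indent Corollary}
\newtheorem{definition}{\indent Definition}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}

\title{A Short Proof of the Small-Weight Growth Rate Formula for Irregular Doubly-Generalized LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, a short proof is given of the formula of Flanagan, Paolini, Chiani and Fossorier for the growth rate of the weight distribution of irregular doubly-generalized LDPC (D-GLDPC) codes at small linear weight. The formula is obtained for all ensembles and with its original error exponent. Variable and check nodes are counted together, and the resulting exponent is rewritten so that its maximum can be read off from the inequality $\log z\le z-1$. No Lagrange multipliers, saddle-point estimates or perturbation expansions are needed. The limit defining the growth rate is also shown to exist at small weight.
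\end{abstract}

\section{Introduction}

Low-density parity-check (LDPC) codes were introduced by Gallager \cite{Gallager}. They are usually described by a bipartite graph in which each variable node (VN) enforces a repetition code and each check node (CN) enforces a single parity check. Allowing arbitrary linear codes at the CNs gives Tanner's generalized LDPC (GLDPC) codes \cite{Tanner}. Allowing them at the VNs as well gives doubly-generalized LDPC (D-GLDPC) codes \cite{WF}.

For each of these families, one asks whether a random code has exponentially few or exponentially many codewords of small linear weight on average. The answer is given by the growth rate $G(\alpha)$ of the weight distribution near $\alpha=0$. Regular LDPC ensembles were treated in \cite{Gallager} and irregular ones in \cite{LS,BM,DRU}. Corresponding results for GLDPC ensembles were obtained in \cite{Tillich,PCF}.

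The D-GLDPC case was settled by Flanagan, Paolini, Chiani and Fossorier, first when both node sets contain codes of minimum distance $2$ \cite{FPCF08} and then in general \cite[Theorem 4.1]{FPCF}. They found the terms of $G(\alpha)$ of order $\alpha\log\alpha$ and $\alpha$, with a remainder $O(\alpha^\xi)$ for an explicit $\xi>1$. Their proof starts from the coefficient asymptotics of \cite{BM} and solves two constrained optimization problems by Lagrange multipliers, one for each node set. It then estimates the order of every coordinate of the optimizers and carries the errors through a sequence of Taylor expansions.

The same authors later expressed $G(\alpha)$ through a system of four polynomial equations \cite{FPCF09,FPCF13}. An analysis of this system for small $\alpha$ gives a second derivation of the expansion, but with the weaker remainder $o(\alpha)$ \cite{FPCF13}. GLDPC ensembles with a regular VN set had been handled in a similar way in \cite{PFCF}.

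In this paper the theorem of \cite{FPCF} is proved, with the remainder $O(\alpha^\xi)$, from Stirling's formula and the inequality $\log z\le z-1$. The simplification comes from never locating the optimizer. A single identity, (\ref{eq:identity}) below, gives the upper bound term by term and exhibits a point at which the claimed expansion is attained.

The remaining sections are arranged as follows. Section~\ref{sec:ensemble} describes the ensemble and Section~\ref{sec:notation} introduces its parameters. Section~\ref{sec:result} states the theorem and two corollaries, and discusses the origin of the ingredients. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:conclusion} offers closing remarks.

\section{The Irregular D-GLDPC Code Ensemble}
\label{sec:ensemble}

Let $I_v$ and $I_c$ be disjoint finite sets of VN types and CN types. A type $t\in I_v$ is a nonzero binary linear code of length $q_t$ and minimum distance $p_t\ge2$, together with a generator matrix. A type $t\in I_c$ is a nonzero binary linear code of length $s_t$ and minimum distance $r_t\ge2$. Each node has one socket for each coordinate of its local code. The fractions of edges attached to the various types are positive rational numbers $\lambda_t$ ($t\in I_v$) and $\rho_t$ ($t\in I_c$).

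Put $\kappa=\sum_{t\in I_v}\lambda_t/q_t$; this is the quantity written $\int\lambda$ in \cite{FPCF}. A graph with $n$ VNs has $E=n/\kappa$ edges and $d_tn$ nodes of type $t$, where
\[
d_t=\frac{\lambda_t}{q_t\kappa}\quad(t\in I_v),\qquad
d_t=\frac{\rho_t}{s_t\kappa}\quad(t\in I_c).
\]
Only those $n$ for which all $d_tn$ are integers are considered. In the ensemble $\cM_n$, the $E$ VN sockets are joined to the $E$ CN sockets by a uniformly random matching.

A \emph{codeword} is a choice of an input word at every VN such that, when these words are encoded and sent along the edges, every CN receives a word of its local code. Its \emph{weight} is the total weight of the input words. Let $N_w$ be the number of codewords of weight $w$.

\medskip
\begin{definition}
For rational $\alpha>0$, call $n$ \emph{admissible} if $\alpha n$ is an integer and $\mathbb{E}_{\cM_n}[N_{\alpha n}]>0$. The \emph{growth rate} is the limit, over admissible $n$,
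\begin{equation}
G(\alpha)=\lim_{n\to\infty}\frac1n\log\mathbb{E}_{\cM_n}[N_{\alpha n}].
\label{eq:G}
\end{equation}
The ensemble has \emph{good growth rate behavior} if $G(\alpha)<0$ for all sufficiently small $\alpha$.
\end{definition}

\section{Further Definitions and Notation}
\label{sec:notation}

For $t\in I_v$, let $B^{(t)}_{i,j}$ count the input words of weight $i$ whose encoding has weight $j$. For $t\in I_c$, let $A^{(t)}_u$ count the local codewords of weight $u$. The following definition lets us handle both kinds of node at once.

\medskip
\begin{definition}
A \emph{VN class} is a triple $a=(t,i,j)$ with $i\ge1$ and $M_a:=B^{(t)}_{i,j}>0$; its weights are $(i_a,j_a,u_a)=(i,j,0)$. A \emph{CN class} is a pair $a=(t,u)$ with $u\ge1$ and $M_a:=A^{(t)}_u>0$; its weights are $(i_a,j_a,u_a)=(0,0,u)$. In both cases we write $t_a=t$ and $c_a=d_tM_a$. The set of all classes is $\cA$.
\end{definition}
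\medskip

The remaining parameters are those of \cite{FPCF}. Let $p=\min_t p_t$ and $r=\min_t r_t$, and set
\[
\psi=\frac{r}{r-1},\qquad
C=r\sum_{t\,:\,r_t=r}\frac{\rho_tA^{(t)}_r}{s_t},\qquad
T=\min_{\text{VN classes }a}\frac{j_a-\psi}{i_a}.
\]
Thus $1/\psi+1/r=1$. Since $j_a\ge2\ge\psi$, we have $T\ge0$, with equality exactly when $r=p=2$.

A VN class is \emph{dominant} if $j_a=\psi+Ti_a$, and a CN class is \emph{dominant} if $u_a=r$. Let $\cD$ be the set of dominant classes of both kinds. Let $\chi$ be the least value of $j_a-\psi-Ti_a$ over the non-dominant VN classes, and let $\bar r$ be the least value of $u_a$ over the non-dominant CN classes. The minimum of an empty set is $+\infty$. Define
\begin{align*}
Q_1(x)&=\sum_{(t,i,j)\in\cD} j\,\frac{\lambda_t}{q_t}B^{(t)}_{i,j}\,C^{j/r}\Big(\frac{\kappa}{e}\Big)^{iT/\psi}x^i,\\
Q_2(x)&=\sum_{(t,i,j)\in\cD} i\,\frac{\lambda_t}{q_t}B^{(t)}_{i,j}\,C^{j/r}\Big(\frac{\kappa}{e}\Big)^{iT/\psi}x^i,
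\end{align*}
where the sums run over the dominant VN classes. Both polynomials increase from $0$ to $\infty$ on $[0,\infty)$, so the numbers
\[
\omega=Q_1^{-1}(1),\qquad \mu=Q_2(\omega)
\]
are well defined and positive.

Logarithms are natural, $0\log 0=0$, and the constants in $O(\cdot)$ depend only on the types and their edge fractions. Finally, for $x\ge0$ and $m>0$ let
\[
\ell(x,m)=x\log\frac{em}{x},\qquad \ell(0,m)=0.
\]
The inequality $\log z\le z-1$ with $z=m/x$ gives
\begin{equation}
\ell(x,m)\le m,\qquad\text{with equality at }x=m.
\label{eq:gibbs}
\end{equation}

\section{Growth Rate at Small Linear Weight}
\label{sec:result}

We shall prove the following statement, in which the expansion is that of \cite[Theorem 4.1]{FPCF}.

\medskip
\begin{theorem}
\label{thm:main}
For every irregular D-GLDPC ensemble and all sufficiently small rational $\alpha>0$, the limit (\ref{eq:G}) exists and
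\begin{equation}
G(\alpha)=\frac{T}{\psi}\,\alpha\log\alpha
+\alpha\left[\log\frac{1}{Q_1^{-1}(1)}+\frac{T}{\psi}\log\frac{1}{Q_2(Q_1^{-1}(1))}\right]+O(\alpha^{\xi}),
\label{eq:main}
\end{equation}
where $\xi=\min\{\bar r/r,\ \chi/\psi+1,\ 2\}$.
\end{theorem}
\medskip

The proof is deferred to Section~\ref{sec:proof}. We first recall two consequences drawn in \cite{FPCF}.

\medskip
\begin{corollary}
If $r>2$ or $p>2$, the ensemble has good growth rate behavior.
\end{corollary}
\begin{IEEEproof}
Here $T>0$, so the negative term $(T/\psi)\alpha\log\alpha$ outweighs the others in (\ref{eq:main}).
\end{IEEEproof}

\medskip
\begin{corollary}
Let $r=p=2$, and put $P(x)=2\sum_{t\in I_v}(\lambda_t/q_t)\sum_iB^{(t)}_{i,2}x^i$. Then
\[
G(\alpha)=\alpha\log\frac{1}{P^{-1}(1/C)}+O(\alpha^\xi).
\]
The growth rate behavior is good if $CP(1)<1$, and it is not good if $CP(1)>1$.
\end{corollary}
\begin{IEEEproof}
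Here $T=0$ and the dominant VN classes are those with $j=2$. Hence $Q_1=CP$, and $\log\omega$ has the sign of $1-CP(1)$.
\end{IEEEproof}

\subsection{Discussion}

The proof sorts the codewords by their \emph{profile}, which records how many nodes hold a word of each class. This is the method of types \cite{Csiszar}, used for LDPC ensembles in \cite{BM} and through that work in \cite{FPCF}. Each class is then reweighted by a monomial $X^{i_a}Y^{j_a}Z^{u_a}$. This is the exponential tilting behind Gallager's bound \cite[Chapter 2]{Gallager}, and (\ref{eq:gibbs}) is the usual Gibbs inequality. The dominant VN classes were identified in \cite{FPCF}.

What differs from \cite{FPCF,FPCF13} is the choice of $X,Y,Z$. They are not the solutions of stationarity equations. They are explicit powers of the normalized number $\beta$ of edges carrying a $1$, chosen so that $YZ=\kappa\beta$ and so that exactly the dominant classes receive weights proportional to $\beta$. (The relation $YZ=\kappa\beta$ is the leading-order form of the fourth equation in \cite{FPCF13}.) With this choice both node sets, and both cases $T=0$ and $T>0$, are covered by one calculation.

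The three entries in the definition of $\xi$ can be seen directly in that calculation. The first two come from the weights of the non-dominant CN and VN classes. The third comes from replacing falling factorials by powers.

\section{Proof of the Main Result}
\label{sec:proof}

The proof has three parts: an exact count, a passage to the limit, and the evaluation of a maximum. Let $q=\max_{t\in I_v}q_t$, and fix a rational $\alpha$ with $0<q\alpha\le\min_{t\in I_v\cup I_c}d_t$.

\subsection{Expected number of codewords with a given profile}

Let $\cP$ be the set of nonnegative real vectors $\bx=(x_a)_{a\in\cA}$ satisfying
\begin{equation}
\sum_ai_ax_a=\alpha,\qquad \sum_aj_ax_a=\sum_au_ax_a.
\label{eq:constraints}
\end{equation}
Write $\beta=\beta(\bx)$ for the common value of the last two sums, and put $y_t=\sum_{a:t_a=t}x_a$. VN classes have $1\le j_a\le q\le qi_a$ and CN classes have $u_a\ge1$. Therefore
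\begin{equation}
\beta>0,\qquad y_t\le\beta\le q\alpha\le d_t\quad\text{for all }t.
\label{eq:small}
\end{equation}
In particular $\beta\le1\le1/\kappa$, because the $d_t$ with $t\in I_v$ sum to $1$. So $\cP$ is a polytope defined by rational constraints. It is nonempty, since (\ref{eq:constraints}) can be met using one VN class and one CN class. Let $\cP_n$ be the set of $\bx\in\cP$ for which $n\bx$ is an integer vector.

A \emph{labeling} gives an input word to every VN and a local codeword to every CN, and so puts a bit on every socket. It has \emph{profile} $\bx$ if, for each $a$, exactly $x_an$ nodes receive a word of class $a$; the other nodes receive the zero word. Codewords correspond one-to-one to labelings in which matched sockets carry equal bits, and those of weight $\alpha n$ have profiles in $\cP_n$.

A labeling with profile $\bx\in\cP_n$ has $\beta n$ ones on each side of the graph. The random matching pairs these two sets of sockets with probability $1/\binom{E}{\beta n}$. Counting the labelings by multinomial coefficients, we get $\mathbb{E}_{\cM_n}[N_{\alpha n}]=\sum_{\bx\in\cP_n}W_n(\bx)$, where
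\begin{equation}
W_n(\bx)=\prod_{t}\frac{(d_tn)!}{(d_tn-y_tn)!}\ \prod_a\frac{M_a^{x_an}}{(x_an)!}\ \cdot\ \frac{(\beta n)!\,(E-\beta n)!}{E!}.
\label{eq:exact}
\end{equation}
By (\ref{eq:small}) every such term is positive. Hence $n$ is admissible exactly when $\cP_n\ne\emptyset$.

Stirling's formula gives $\log k!=k\log(k/e)+O(\log n)$ for $0\le k\le E$. In particular,
\[
\frac1n\log\frac{(dn)!}{(dn-yn)!}=y\log(dn)+R(d,y)+O\Big(\frac{\log n}{n}\Big),
\]
where $R(d,y)=-(d-y)\log(1-y/d)-y$. This function is continuous on $0\le y\le d$. It satisfies $-y^2/d\le R(d,y)\le0$, because $z\le-\log(1-z)\le z/(1-z)$ for $0\le z<1$.

Apply these estimates to (\ref{eq:exact}), taking $(d,y)=(d_t,y_t)$ for each type and $(d,y)=(1/\kappa,\beta)$ for the last factor. The terms in $\log n$ cancel, since $\sum_ty_t=\sum_ax_a$. We obtain, uniformly on $\cP_n$,
\begin{equation}
\frac1n\log W_n(\bx)=\Phi(\bx)+\Delta(\bx)+O\Big(\frac{\log n}{n}\Big),
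\label{eq:stirling}
\end{equation}
where
\begin{equation}
\Phi(\bx)=\sum_a\ell(x_a,c_a)+\beta\log(\kappa\beta)-\beta
\label{eq:Phi}
\end{equation}
and $\Delta(\bx)=\sum_tR(d_t,y_t)-R(1/\kappa,\beta)$. Both functions are continuous on $\cP$, and (\ref{eq:small}) shows that $\Delta=O(\alpha^2)$ throughout $\cP$.

\subsection{Growth rate as a maximum over profiles}

\begin{lemma}
\label{lem:limit}
The limit (\ref{eq:G}) exists, and $G(\alpha)=\max_{\cP}(\Phi+\Delta)=\max_{\cP}\Phi+O(\alpha^2)$.
\end{lemma}
\begin{IEEEproof}
The set $\cP_n$ has at most $(n+1)^{|\cA|}$ points. By (\ref{eq:stirling}), the upper limit in (\ref{eq:G}) is therefore at most $\max_{\cP}(\Phi+\Delta)$.

Conversely, take a rational point $\bx\in\cP$ and a positive integer $L$ with $L\bx$ integral. Then $\bx\in\cP_n$ whenever $L$ divides $n$, so there are infinitely many admissible $n$. In each residue class modulo $L$ that contains an admissible integer, fix the least such integer $n_0$ and a point $\bx_0\in\cP_{n_0}$. For any admissible $n$ in that class, the convex combination
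\[
\bx_n=\frac{n_0\bx_0+(n-n_0)\bx}{n}
\]
lies in $\cP_n$. There are finitely many residue classes, so $\bx_n\to\bx$ as $n\to\infty$ through all admissible values. Keeping only the term $W_n(\bx_n)$ shows that the lower limit in (\ref{eq:G}) is at least $\Phi(\bx)+\Delta(\bx)$. The vertices of $\cP$ are rational, so its rational points are dense, and the lemma follows by continuity.
\end{IEEEproof}

\subsection{Evaluation of the maximum}

The explicit part of (\ref{eq:main}) is
\[
g(\alpha)=\frac{T}{\psi}\,\alpha\log\frac{\alpha}{\mu}-\alpha\log\omega.
\]

\begin{lemma}
\label{lem:max}
We have $g(\alpha)\le\max_{\cP}\Phi\le g(\alpha)+O(\alpha^\xi)$.
\end{lemma}
\begin{IEEEproof}
For $\beta>0$ define
\[
X=\omega\,(e\beta)^{-T/\psi},\qquad Y=C^{1/r}(\kappa\beta)^{1/\psi},\qquad Z=C^{-1/r}(\kappa\beta)^{1/r},
\]
so that $YZ=\kappa\beta$, and let $m_a=m_a(\beta)=c_aX^{i_a}Y^{j_a}Z^{u_a}$. Then $m_a$ is a positive constant times $\beta^{\theta_a}$, where
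\[
\theta_a=\frac{j_a-Ti_a}{\psi}+\frac{u_a}{r}.
\]
By the definitions of $\cD$, $\chi$ and $\bar r$, we have $\theta_a=1$ for $a\in\cD$ and $\theta_a\ge\xi$ for $a\notin\cD$.

For a dominant VN class $(t,i,j)$ and a dominant CN class $(t,r)$, substitution gives, respectively,
\[
m_a=\beta\,\frac{\lambda_t}{q_t}B^{(t)}_{i,j}\,C^{j/r}\Big(\frac{\kappa}{e}\Big)^{iT/\psi}\omega^i
\qquad\text{and}\qquad
m_a=\beta\,\frac{\rho_tA^{(t)}_r}{s_tC}.
\]
Hence $Q_2(\omega)=\mu$, $Q_1(\omega)=1$ and the definition of $C$ say precisely that
\begin{equation}
\sum_{a\in\cD}i_am_a=\mu\beta,\qquad
\sum_{a\in\cD}j_am_a=\beta,\qquad
\sum_{a\in\cD}u_am_a=\beta.
\label{eq:moments}
\end{equation}
Since $\theta_a=1$ on $\cD$, it follows that
\begin{equation}
\sum_{a\in\cD}m_a=\sum_{a\in\cD}\theta_am_a=\frac{\beta-T\mu\beta}{\psi}+\frac{\beta}{r}=\beta-\frac{T}{\psi}\,\mu\beta.
\label{eq:mass}
\end{equation}

Now let $\bx\in\cP$ and take $\beta=\beta(\bx)$. By (\ref{eq:constraints}),
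\[
\sum_a\big[\ell(x_a,m_a)-\ell(x_a,c_a)\big]=\sum_ax_a\log\frac{m_a}{c_a}=\alpha\log X+\beta\log(\kappa\beta).
\]
Thus (\ref{eq:Phi}) becomes $\Phi(\bx)=\sum_a\ell(x_a,m_a)-\alpha\log X-\beta$. The definition of $X$ gives $-\alpha\log X=g(\alpha)+(T/\psi)\,\ell(\alpha,\mu\beta)$. Substituting this, and replacing the final $\beta$ by means of (\ref{eq:mass}), we arrive at the identity
\begin{equation}
\Phi(\bx)-g(\alpha)=\frac{T}{\psi}\big[\ell(\alpha,\mu\beta)-\mu\beta\big]
+\sum_{a\in\cD}\big[\ell(x_a,m_a)-m_a\big]
+\sum_{a\notin\cD}\ell(x_a,m_a).
\label{eq:identity}
\end{equation}

For the upper bound, recall that $T\ge0$. By (\ref{eq:gibbs}), every bracket in (\ref{eq:identity}) is nonpositive and the last sum is at most $\sum_{a\notin\cD}m_a$. This is $O(\alpha^\xi)$, because $\theta_a\ge\xi$ off $\cD$ and $\beta\le q\alpha\le1$.

For the lower bound, take $x_a=m_a(\alpha/\mu)$ for $a\in\cD$ and $x_a=0$ otherwise. By (\ref{eq:moments}), this point lies in $\cP$ and has $\beta(\bx)=\alpha/\mu$. Every term on the right of (\ref{eq:identity}) then vanishes, so $\Phi(\bx)=g(\alpha)$.
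\end{IEEEproof}
\medskip

Since $\xi\le2$, Lemmas~\ref{lem:limit} and~\ref{lem:max} give $G(\alpha)=g(\alpha)+O(\alpha^\xi)$, which is Theorem~\ref{thm:main}.

\section{Conclusion}
\label{sec:conclusion}

The small-weight expansion of the growth rate of irregular D-GLDPC ensembles has been derived, with the error exponent of \cite{FPCF}, from an exact count and one identity. The dominant classes alone supply the explicit terms, and the other classes can add no more than their total weight $O(\alpha^\xi)$. The argument also establishes the existence of the limit along all admissible lengths, without any assumption on the divisibility of the local weights.

\end{document}
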